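\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\hs}{\widehat{\boldsymbol\sigma}_h}
\newcommand{\hu}{\widehat u_h}
\newcommand{\dK}{{\partial K}}
\newcommand{\Oh}{\mathcal T_h}
\newcommand{\Eh}{\mathcal E_h}
\newcommand{\pol}{\mathbb P}
\newcommand{\divs}{\nabla\cdot}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[A short proof of computable HDG error bounds]{A short proof of the
computable a posteriori error bounds for hybridizable discontinuous Galerkin
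approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided a posteriori error bounds of Ainsworth
and Fu for the primal and mixed hybridizable discontinuous Galerkin (HDG)
methods on simplicial meshes in two and three dimensions. The main step is to
bound the jumps of the primal approximation by the broken energy error. We
obtain it from local conservation and one integration by parts, without using
the coercivity of the scheme.

Two examples show that the original lower bounds need qualification: the
constant for the reduced primal scheme depends on the penalty, and the mixed
bound fails for piecewise constants. We prove the bounds in all other cases,
and corrected bounds in these two.
\end{abstract}
\maketitle

\section{Introduction}
Guaranteed error bounds built from an equilibrated flux and a continuous
potential go back to Prager and Synge \cite{PS47}. They are now available for
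conforming, nonconforming, discontinuous Galerkin and mixed methods; see
\cite{Ain07,Kim07,EV15} and the references there. Ainsworth and Fu
\cite[Theorems 1 and 2]{AF} obtained such bounds for the primal and mixed HDG
methods, together with matching lower bounds.

The lower bounds are the harder part. In the primal case the estimator sees
the jumps of the approximation, whereas the broken energy seminorm ignores
piecewise constants. The proof in \cite{AF} eliminates the trace unknown and
then appeals to an argument from \cite{Ain07}, which compares the penalty with
the spectral radius of the element stiffness matrix. It also uses a Helmholtz
decomposition and lemmas from \cite{AR10,AR11,CZ14}. For related schemes, the
jumps have been controlled by taking the penalty large \cite{KP07,BN10}, or by
first proving quasi-optimality from coercivity and a smoothing operator
\cite{Gudi10,VZ18,EZ20,BCGT23,Tran26}. The estimators of \cite{CF25} are
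designed to avoid the jumps altogether.

Here we observe that local conservation is enough. It allows an arbitrary
piecewise constant to be subtracted from the test function in the residual
equation. We test with the error of the continuous potential, which is also
the function that gives the upper bound, and subtract the element means of the
HDG error. The bound on the jumps follows at once. No elimination, eigenvalue
estimate, coercivity or Helmholtz decomposition is needed. Apart from trace,
Poincar\'e and scaling inequalities, we quote only the usual bubble function
and nodal averaging estimates, which hold for arbitrary piecewise polynomials.

We have not seen this argument elsewhere, but its ingredients have precedents.
Discarding element means to compare broken and continuous approximations is in
the spirit of Veeser \cite{Vee16}. Dong and Ern \cite{DE24} use conservation
in the opposite direction, to bound flux jumps by the stabilization. The test
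function with which we track the penalty is that of \cite{KP07}. The upper
bound is a known form of the Prager--Synge argument \cite{Kim07,EV15}. In the
mixed case we use that the post-processed potential has jumps of mean zero, a
property familiar from mixed methods \cite{CZ14,EV15}, and the last step of the
proof is a variant of \cite[Lemma 7]{AF}.

Our statements differ from those of \cite{AF} in two places where the latter,
read literally, are false. First, the constant in \cite[Theorem 1]{AF} is not
listed as depending on the penalty constant $\gamma$. We prove that it is
independent of $\gamma$ for equal-order spaces. For reduced trace spaces it is
not, and we give the dependence explicitly. Second, the lower bounds of
\cite[Theorem 2]{AF} fail for the degree $k=0$. We prove them for all $k\ge1$,
and for $k=0$ after changing one normalization.

Section \ref{sec:pre} fixes the notation and the estimator. The primal and
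mixed results are stated in Sections \ref{sec:primal} and \ref{sec:mixed}.
Section \ref{sec:ex} contains the two counterexamples, and Section
\ref{sec:proofs}, which does not depend on them, contains the proofs.

\section{Preliminaries}\label{sec:pre}
\subsection{Model problem}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a polygon or polyhedron, not
necessarily simply connected, and let $f\in L^2(\Omega)$. Let
$u\in H^1_0(\Omega)$ and $\bs$ satisfy
\begin{equation}\label{pde}
 \bs=a\nabla u,\qquad -\divs\bs=f\qquad\text{in }\Omega,
\end{equation}
where the coefficient $a$ is positive and piecewise constant.

\subsection{Notation and finite elements}
Let $\Oh$ be a conforming, shape-regular simplicial mesh such that $a$ is
constant on each element. Its facets form the set $\Eh$, and its interior
facets the set $\Eh^o$. An element $K$ has diameter $h_K$ and outward unit
normal $\bn$. We write $V_{h,k}$ for the discontinuous piecewise polynomials of
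degree at most $k$, and $\Sigma_{h,k}=V_{h,k}^d$. The space $M^0_{h,k}$
consists of the functions on $\Eh$ that lie in $\pol_k(F)$ on each facet $F$
and vanish on $\partial\Omega$. We denote by $\Pi_k$ the $L^2$ projection onto
$V_{h,k}$, and by $P_0$ the operator that takes the mean on each facet of each
element. The data oscillation is
\[
 \osc_k^2=\sum_{K\in\Oh}a^{-1}h_K^2\|f-\Pi_kf\|_K^2 .
\]

Derivatives are taken elementwise. The inner product and norm of $L^2(\Omega)$
are $(\cdot,\cdot)$ and $\|\cdot\|$, a subscript indicates another domain, and
$\ip{\mu}{\nu}=\sum_K\ip{\mu}{\nu}_{\dK}$. On interior facets
$\jmp{\bt}=\bt^+\cdot\bn^++\bt^-\cdot\bn^-$ and
$\jmp{v}=v^+\bn^++v^-\bn^-$, while $\jmp v=v\bn$ on $\partial\Omega$.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the
shape-regularity, the degree $k$, and the ratio of the values of $a$ on
neighboring elements. In particular, $C$ never depends on $\gamma$. We write
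$A\simeq B$ if $A\lesssim B\lesssim A$.

\subsection{Post-processing and the estimator}\label{sec:post}
The two estimators of \cite{AF} have the same form. Each scheme supplies a
degree $m\ge1$, a flux $\bs_h\in\Sigma_{h,m-1}$, a potential
$w_h\in V_{h,m}$, and a numerical flux
\[
 \hs=\bs_h-\alpha_hj_h\bn
\]
on the element boundaries. Here $\alpha_h$ is the stabilization parameter and
$j_h$ is the difference between the element and trace unknowns. The normal
component $\hs\cdot\bn$ has degree at most $m$ on each facet, and $\hs$ is
locally conservative:
\begin{equation}\label{cons}
 (f,1)_K+\ip{\hs\cdot\bn}{1}_{\dK}=0\quad(K\in\Oh),
 \qquad \jmp{\hs}=0\quad\text{on }\Eh^o .
\end{equation}

Let $\Sigma_{m,sbb}(K)$ be the space of divergence-free fields in
$\pol_m(K)^d$ with zero normal trace. The equilibrated flux
$\bs_h^*\in\Sigma_{h,m}$ is defined on each $K$ by
\begin{equation}\label{flux}
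 \divs\bs_h^*=-\Pi_{m-1}f,\qquad
 \bs_h^*\cdot\bn=\hs\cdot\bn,\qquad
 \bs_h^*-\bs_h\perp\Sigma_{m,sbb}(K).
\end{equation}
The first two conditions are compatible by \eqref{cons}. They can be met
because the normal trace and the moments against $\nabla\pol_{m-1}(K)$ are
among the Brezzi--Douglas--Marini degrees of freedom \cite{BBF13}. The third
condition then selects a unique field. By \eqref{cons},
$\bs_h^*\in H(\mathrm{div};\Omega)$.

For $v\in V_{h,m}$, let $S_mv\in V_{h,m}\cap H^1_0(\Omega)$ take, at each
Lagrange node inside $\Omega$, the average of the values of $v$ at that node.
The continuous potential is $u_h^*=S_mw_h$. The indicators are
\begin{align*}
 \eta_{CF,K}&=\|a^{-1/2}(\bs_h^*-\bs_h)\|_K
   +\frac{h_K}{\pi}\,a^{-1/2}\|f-\Pi_{m-1}f\|_K,\\
 \eta_{NC,K}&=\|a^{-1/2}(\bs_h-a\nabla u_h^*)\|_K .
\end{align*}
We put $\eta_{CF}^2=\sum_K\eta_{CF,K}^2$, $\eta_{NC}^2=\sum_K\eta_{NC,K}^2$
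and $\eta^2=\eta_{CF}^2+\eta_{NC}^2$.

\section{The primal HDG methods and their error bounds}\label{sec:primal}
\subsection{The primal formulation}
Let $k\ge1$ and $\delta\in\{0,1\}$, and let $P_M$ be the $L^2$ projection onto
$\pol_{k-\delta}(F)$ on each facet of each element. The primal scheme
\cite{Leh10} seeks $(u_h,\hu)\in V_{h,k}\times M^0_{h,k-\delta}$ such that,
with $j_h=P_Mu_h-\hu$,
\begin{multline}\label{primal}
 (a\nabla u_h,\nabla v)-\ip{a\nabla u_h\cdot\bn}{v-\widehat v}
 -\ip{a\nabla v\cdot\bn}{u_h-\hu}\\
 +\ip{\alpha_hj_h}{P_Mv-\widehat v}=(f,v)
\end{multline}
for all $(v,\widehat v)$ in the same space. On a facet $F$ of $K$, the
stabilization parameter is
\begin{equation}\label{alpha}
 \alpha_h=\frac{\gamma\,a|_K}{|F|\,|K|}\sum_{F'\subset\dK}|F'|^2
 \simeq\gamma\,a|_K\,h_K^{-1}.
\end{equation}
Ainsworth and Fu take $\gamma>k(k+d-1)/d$, which guarantees unique
solvability. We need only the weaker condition $\gamma\ge1$.

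\subsection{Local conservation}
In Section \ref{sec:post} take $m=k$, $\bs_h=a\nabla u_h$ and $w_h=u_h$. Then
$\hs\cdot\bn$ has degree at most $k-\delta$ on each facet. The two parts of
\eqref{cons} follow by testing \eqref{primal} with $(1_K,0)$ and with
$(0,\widehat v)$.

\subsection{The computable error bounds}
The broken energy seminorm and the HDG energy norm of the error are given by
\[
 \tn{e}_{pr}=\|a^{1/2}\nabla(u-u_h)\|,\qquad
 \tn{e}_{HDG,pr}^2=\tn{e}_{pr}^2+s_{pr},\qquad s_{pr}=\ip{\alpha_hj_h}{j_h}.
\]

\begin{theorem}\label{thm:primal}
Let $\gamma\ge1$ and let $(u_h,\hu)$ solve \eqref{primal}. Then
\begin{gather*}
 \tn{e}_{pr}^2\le\eta^2\lesssim
   \gamma^\delta\big(\tn{e}_{pr}^2+\osc_{k-1}^2\big),\\
 \tn{e}_{HDG,pr}^2\le\eta^2+s_{pr}\lesssim
   \gamma^\delta\big(\tn{e}_{HDG,pr}^2+\osc_{k-1}^2\big).
\end{gather*}
Moreover, $s_{pr}\lesssim\tn{e}_{pr}^2+\osc_{k-1}^2$.
\end{theorem}

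For a fixed $\gamma$, these are the assertions of Theorem 1 and Lemma 2 of
\cite{AF}. Example 1 shows that the factor $\gamma^\delta$ cannot be dropped
when $\delta=1$. The proof is given in Section \ref{sec:proofs}.

\section{The mixed HDG methods and their error bounds}\label{sec:mixed}
\subsection{The mixed formulation}
Let $k\ge0$. The mixed scheme \cite{CGL09} seeks
$(\bs_h,u_h,\hu)\in\Sigma_{h,k}\times V_{h,k}\times M^0_{h,k}$ such that, with
$j_h=u_h-\hu$ and $\hs=\bs_h-\alpha_hj_h\bn$,
\begin{subequations}\label{mixed}
\begin{align}
 (a^{-1}\bs_h,\bt)+(u_h,\divs\bt)-\ip{\hu}{\bt\cdot\bn}&=0,\label{mixed1}\\
 (\bs_h,\nabla v)-\ip{\hs\cdot\bn}{v-\widehat v}&=(f,v)\label{mixed2}
\end{align}
\end{subequations}
for all $(\bt,v,\widehat v)$ in the same space. We consider two choices of
$\alpha_h$. Uniform stabilization has $\alpha_h=a|_K$ on all of $\dK$.
Single-facet stabilization has $\alpha_h=a|_K$ on one facet of each $K$ and
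$\alpha_h=0$ on the others. Both give a unique solution
\cite[Proposition 3.2]{CGL09}.

\subsection{Local conservation and the potential}
Testing \eqref{mixed2} with $(1_K,0)$ and $(0,\widehat v)$ gives \eqref{cons}.
In Section \ref{sec:post} take $m=k+1$, and define $w_h\in V_{h,k+1}$ on each
$K$ by
\begin{subequations}\label{w}
\begin{align}
 (a\nabla w_h,\nabla v)_K&=(\bs_h,\nabla v)_K
   \quad\forall v\in\pol_{k+1}(K),\label{w1}\\
 (w_h,1)_K&=(u_h,1)_K.\label{w2}
\end{align}
\end{subequations}

\subsection{The computable error bounds}
Choose any one facet $F_K^*$ of each element $K$, and set
\[
 s_{mx}=\sum_Kh_K\ip{\alpha_hj_h}{j_h}_{\dK},\qquad
 s_{mx}'=\sum_Kh_K\ip{\alpha_hj_h}{j_h}_{\dK\setminus F_K^*}.
\]
The error is measured by $\tn{e}_{mx}=\|a^{-1/2}(\bs-\bs_h)\|$ and by
$\tn{e}_{HDG,mx}^2=\tn{e}_{mx}^2+s_{mx}$.

\begin{theorem}\label{thm:mixed}
For either stabilization and every $k\ge0$,
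\[
 \tn{e}_{mx}^2\le\eta^2,\qquad \tn{e}_{HDG,mx}^2\le\eta^2+s_{mx}.
\]
If $k\ge1$, then
\begin{equation}\label{mixedlower}
 \eta^2+s_{mx}\lesssim\tn{e}_{mx}^2+s_{mx}'+\osc_k^2
 \le\tn{e}_{HDG,mx}^2+\osc_k^2 .
\end{equation}
All of these bounds hold for $k=0$ if \eqref{w2} is replaced by
\begin{equation}\label{w0}
 \ip{w_h-\hu}{1}_{\dK}=0 .
\end{equation}
\end{theorem}

Estimate \eqref{mixedlower} contains both lower bounds of
\cite[Theorem 2]{AF}. With single-facet stabilization, taking $F_K^*$ to be
the stabilized facet gives $s'_{mx}=0$.

\begin{remark}
For $k\ge1$ the proof shows that \eqref{w2} and \eqref{w0} define the same
$w_h$. For $k=0$ the change is necessary, by Example 2. A similar
normalization is used at lowest order in \cite{CDG08}.
\end{remark}

\section{Examples}\label{sec:ex}
In both examples $d=2$ and $a=1$.

\subsection{Example 1: Large penalty with reduced traces}
Take $k=2$, $\delta=1$ and $\Omega=(0,L)\times(0,1)$ with $L$ even. Cut each
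unit square along a diagonal. Define $f\in V_{h,2}$ by
\[
 (f,w)=\sum_{i=1}^L\big(w(i,1)-w(i,0)\big)\qquad\forall w\in V_{h,2},
\]
where $w$ is evaluated on the triangle to the left of the edge $x=i$. Then
$\|f\|^2\lesssim L$.

Suppose that $P_M\jmp w=0$ on all edges. Each jump is then a multiple of the
Legendre polynomial of degree two, so it has equal values at the two ends of
its edge. Consider the top value minus the bottom value of $w$ on a
non-horizontal edge. This difference is zero at $x=0$ and is the same on both
sides of an interior edge. It is also the same on the two non-horizontal edges
of a triangle, because the third edge lies on $\partial\Omega$. Hence
$(f,w)=0$.

Since $P_M\jmp{u_h}=\jmp{j_h}$, it follows that
$(f,u_h)\le C_L\ip{j_h}{j_h}^{1/2}$, with $C_L$ independent of $\gamma$. For
large $\gamma$, testing \eqref{primal} with $(u_h,\hu)$ and using the inverse
trace inequality gives
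$\|\nabla u_h\|^2+\gamma\ip{j_h}{j_h}\lesssim(f,u_h)$. Thus $\nabla u_h$,
$j_h$ and $s_{pr}$ tend to zero as $\gamma\to\infty$. By the Poincar\'e
inequality on the strip,
\[
 \lim_{\gamma\to\infty}\big(\tn{e}_{HDG,pr}^2+\osc_1^2\big)
 =\|\nabla u\|^2+\osc_1^2\lesssim\|f\|^2\lesssim L .
\]

Now let $v\in V_{h,2}$ be continuous, with $v(i,1)=\min(i,L-i)$, $v(i,0)=0$,
and zero mean on every edge. Then $(f,v)=L^2/4$ and
$\|P_Mv\|_{\partial\Omega}^2=L/12$. Testing \eqref{primal} with $v$ and with
$\widehat v=P_Mv$ on interior edges gives
$\ip{\alpha_hj_h}{P_Mv}_{\partial\Omega}\to L^2/4$. Since
$(\bs_h^*-\bs_h)\cdot\bn=-\alpha_hj_h$, the inverse trace inequality yields
\[
 \liminf_{\gamma\to\infty}\eta^2\gtrsim
 \liminf_{\gamma\to\infty}\|\alpha_hj_h\|_{\partial\Omega}^2\ge\tfrac34L^3 .
\]
As $L$ is arbitrary, neither lower bound in Theorem \ref{thm:primal} holds
without a factor depending on $\gamma$.

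\subsection{Example 2: The lowest-order mixed scheme}
Take $k=0$, $f=1$ and $\Omega=(-\varepsilon,\varepsilon)^2$, cut into four
triangles by its diagonals. Let $\alpha_h=1$ on $\partial\Omega$ and
$\alpha_h=\beta$ on the interior edges. Here $\beta=1$ gives uniform and
$\beta=0$ gives single-facet stabilization.

By symmetry, $u_h=U$ on all elements, while $\hu=V$ and $\hs\cdot\bn=0$ on all
interior edges. By \eqref{mixed1}, $\bs_h$ is $2V/\varepsilon$ times the
inward normal of the boundary edge. So \eqref{cons} becomes
\[
 U+2V/\varepsilon=\varepsilon/2,\qquad \sqrt2\,V/\varepsilon=\beta(U-V).
\]
As $\varepsilon\to0$ we get $U\simeq\varepsilon$, $V=O(\varepsilon^2)$ and
$|\bs_h|=O(\varepsilon)$. With \eqref{w2}, $u_h^*$ is a hat function of height
$U+O(\varepsilon^2)$, and therefore $\eta_{NC}^2\simeq\varepsilon^2$. However,
$\osc_0=0$, and $\|\bs\|^2$, $\|\bs_h\|^2$ and $s_{mx}$ are all
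$O(\varepsilon^4)$. Both lower bounds of \cite[Theorem 2]{AF} therefore fail.
Repeated odd reflection in the sides of $\Omega$ produces the same failure on
a fixed square.

\section{Proofs}\label{sec:proofs}
We treat the two schemes together for as long as possible. In the notation of
Section \ref{sec:post}, put
\begin{gather*}
 \phi=u-u_h^*\in H^1_0(\Omega),\qquad z=w_h-u_h^*,\qquad R=f+\divs\bs_h,\\
 E^2=\|a^{-1/2}(\bs-\bs_h)\|^2+\osc_{m-1}^2 .
\end{gather*}

\subsection{Proof of the upper bounds}
Let $t=\|a^{1/2}\nabla\phi\|$. By \eqref{pde}, \eqref{flux} and the Poincar\'e
inequality with constant $h_K/\pi$ on convex sets \cite{Beb03},
\[
 (\bs-\bs_h,\nabla\phi)
 =(\bs_h^*-\bs_h,\nabla\phi)+(f-\Pi_{m-1}f,\phi-\Pi_0\phi)\le\eta_{CF}\,t .
\]
Expanding the square of $\bs_h-a\nabla u_h^*=a\nabla\phi-(\bs-\bs_h)$ gives
\[
 \|a^{-1/2}(\bs-\bs_h)\|^2=\eta_{NC}^2+2(\bs-\bs_h,\nabla\phi)-t^2
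 \le\eta_{NC}^2+\eta_{CF}^2 .
\]
Adding $s_{pr}$ or $s_{mx}$ to both sides gives the remaining upper bounds in
both theorems. \qed

\subsection{Estimates common to both schemes}
For $v$ elementwise in $H^1$ and $\mu$ defined on the element boundaries, let
\[
 \|v\|_{1,h}^2=\sum_Ka\big(\|\nabla v\|_K^2+h_K^{-2}\|v\|_K^2\big),\qquad
 |\mu|_h^2=\sum_Ka\,h_K^{-1}\|\mu\|_{\dK}^2 .
\]
We use three standard facts, none of which involves the discrete equations.
The trace and Poincar\'e inequalities give
\begin{equation}\label{TP}
 |v|_h\lesssim\|v\|_{1,h},\qquad
 \|v-\Pi_0v\|_{1,h}\lesssim\|a^{1/2}\nabla v\| .
\end{equation}
Testing $\bs-\bs_h$ with gradients of element and facet bubbles
\cite[Chapter 1]{Ver13} gives, for any $\bs_h\in\Sigma_{h,m-1}$,
\begin{equation}\label{B}
 \sum_Ka^{-1}\big(h_K^2\|R\|_K^2
 +h_K\|\jmp{\bs_h}\|_{\dK\setminus\partial\Omega}^2\big)\lesssim E^2 .
\end{equation}
Finally, for any $w_h\in V_{h,m}$ and any single-valued $\mu\in L^2(\Eh)$ that
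vanishes on $\partial\Omega$,
\begin{equation}\label{A}
 \|w_h-S_mw_h\|_{1,h}\lesssim|w_h-\mu|_h .
\end{equation}
This is the averaging estimate of \cite[Theorem 2.2]{KP03}. It holds because
each nodal value of $w_h-S_mw_h$ is a bounded combination of the jumps
$\jmp{w_h}=\jmp{w_h-\mu}$ on the facets through that node.

\begin{lemma}\label{lem}
For both schemes,
\begin{align}
 \eta_{CF}^2&\lesssim E^2+\sum_Ka^{-1}h_K\|\alpha_hj_h\|_{\dK}^2,\label{CF}\\
 \eta_{NC}+\|z\|_{1,h}&\lesssim
 E+\|a^{1/2}\nabla(u-w_h)\|+|P_0(w_h-\hu)|_h .\label{NC}
\end{align}
\end{lemma}
\begin{proof}
Let $\br=\bs_h^*-\bs_h$. By \eqref{flux}, $\|\br\|_K$ equals the distance from
$\br$ to $\Sigma_{m,sbb}(K)$. On $\pol_m(K)^d$, this distance and
$h_K\|\divs\br\|_K+h_K^{1/2}\|\br\cdot\bn\|_{\dK}$ are seminorms with the same
kernel. They are therefore equivalent, uniformly in $K$ by the Piola
transformation. Since $\divs\br=-\Pi_{m-1}R$ and $\br\cdot\bn=-\alpha_hj_h$,
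estimate \eqref{CF} follows from \eqref{B}.

Next take $\mu=u+P_0(\hu-u)$ in \eqref{A}, so that
\[
 w_h-\mu=(I-P_0)(w_h-u)+P_0(w_h-\hu).
\]
The projection $I-P_0$ annihilates elementwise constants, so \eqref{TP} gives
$|(I-P_0)(w_h-u)|_h\lesssim\|a^{1/2}\nabla(u-w_h)\|$. This proves \eqref{NC}
for $z$. The triangle inequality
$\eta_{NC}\le E+\|a^{1/2}\nabla(u-w_h)\|+\|z\|_{1,h}$ completes the proof.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{thm:primal}}
Write $J=|j_h|_h$ and $Z=\|z\|_{1,h}$, so that $s_{pr}\simeq\gamma J^2$ by
\eqref{alpha}. Here $w_h=u_h$ and $P_0(u_h-\hu)=P_0j_h$, so Lemma \ref{lem}
gives
\begin{equation}\label{red}
 \eta_{CF}\lesssim E+\gamma J,\qquad \eta_{NC}+Z\lesssim E+J .
\end{equation}
It remains to bound $J$.

\smallskip\noindent\emph{Step 1: Continuity of the numerical flux.}
The function $u_h^*-\hu=(u_h-\hu)-z$ is single-valued and vanishes on
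$\partial\Omega$, so $\ip{\hs\cdot\bn}{u_h^*-\hu}=0$ by \eqref{cons}. Both
$\alpha_hj_h$ and $\jmp{\bs_h}$ have degree at most $k-\delta$ on each facet,
so against them $u_h-\hu$ may be replaced by $j_h$. Hence
\[
 \ip{\alpha_hj_h}{j_h-z}=\ip{\bs_h\cdot\bn}{u_h^*-\hu}
 =\sum_{F\in\Eh^o}\ip{\jmp{\bs_h}}{j_h-z}_F ,
\]
where the last trace is taken from either side of $F$. By \eqref{TP} and
\eqref{B},
\begin{equation}\label{step1}
 \gamma J^2\lesssim|\ip{\alpha_hj_h}{z}|+E(J+Z).
\end{equation}

\smallskip\noindent\emph{Step 2: Conservation on the elements.}
Let $c=\Pi_0(u-u_h)$ and $\widetilde e=u-u_h-c$, and put
\[
 \psi=\phi-c=\widetilde e+z .
\]
By \eqref{TP}, $\|\widetilde e\|_{1,h}\lesssim E$. Since
$\phi\in H^1_0(\Omega)$ and $c$ is piecewise constant, \eqref{cons} gives
$\ip{\hs\cdot\bn}{\psi}=(f,c)$. Therefore
\[
 (\bs,\nabla\psi)=(f,\phi)=(f,\psi)+\ip{\hs\cdot\bn}{\psi}.
\]
Subtracting $(\bs_h,\nabla\psi)=-(\divs\bs_h,\psi)+\ip{\bs_h\cdot\bn}{\psi}$
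leaves $(\bs-\bs_h,\nabla\psi)=(R,\psi)-\ip{\alpha_hj_h}{\psi}$, that is,
\begin{equation}\label{key}
 \ip{\alpha_hj_h}{z}
 =(R,\psi)-(\bs-\bs_h,\nabla\psi)-\ip{\alpha_hj_h}{\widetilde e}.
\end{equation}
By \eqref{TP} and \eqref{B}, the right side is
$\lesssim E(E+Z)+\gamma JE$ in absolute value. Insert this into \eqref{step1},
and use $Z\lesssim E+J$ and $\gamma\ge1$. The result is $J^2\lesssim E^2+JE$,
so
\begin{equation}\label{JZ}
 J+Z\lesssim E .
\end{equation}
With \eqref{red}, this proves the theorem for any fixed $\gamma$.

\smallskip\noindent\emph{Step 3: Dependence on $\gamma$.}
Test \eqref{primal} with $(z,0)$. The inverse trace inequality, \eqref{B} and
\eqref{JZ} give
\[
 |\ip{\alpha_hj_h}{z}|=|(R,z)+\ip{a\nabla z\cdot\bn}{j_h}|
 \lesssim(E+J)Z\lesssim EZ .
\]
So \eqref{step1} improves to $\gamma J^2\lesssim E(J+Z)$, and \eqref{JZ} gives
$s_{pr}\simeq\gamma J^2\lesssim E^2$. If $\delta=0$, then \eqref{A} with
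$\mu=\hu$ gives $Z\lesssim J$, and hence $\gamma J\lesssim E$. In both cases
$\gamma^2J^2\lesssim\gamma^\delta E^2$. By \eqref{red},
$\eta^2+s_{pr}\lesssim\gamma^\delta E^2$, which contains both lower bounds.
\qed

\subsection{Proof of the lower bounds in Theorem \ref{thm:mixed}}
We estimate the three terms that remain in Lemma \ref{lem}.

\smallskip\noindent\emph{Step 1: The gradient of $w_h$.}
By \eqref{w1}, $\|\bg-\nabla w_h\|_K$ is the distance from $\bg=a^{-1}\bs_h$ to
$\nabla\pol_{k+1}(K)$. On $\pol_k(K)^d$, the distances to
$\nabla\pol_{k+1}(K)$ and to $\nabla H^1(K)$ are seminorms with the same
kernel, since a curl-free polynomial field is the gradient of a polynomial.
They are therefore equivalent, uniformly in $K$ by the covariant
transformation to a reference simplex. Thus
$\|\bg-\nabla w_h\|_K\lesssim\|\bg-\nabla u\|_K$, and so
$\|a^{1/2}\nabla(u-w_h)\|\lesssim E$.

\smallskip\noindent\emph{Step 2: The facet means of $w_h$.}
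For a facet $F$ of $K$ with opposite vertex $\bx_F$, let $\bt_F=\bx-\bx_F$.
Its normal component is $d|K|/|F|$ on $F$ and zero on the other facets. If
$k\ge1$, then $\bt=\bt_F$ lies in $\nabla\pol_{k+1}(K)$ and has constant
divergence. By \eqref{w} and \eqref{mixed1},
\begin{align*}
 \ip{w_h}{\bt\cdot\bn}_{\dK}&=(\nabla w_h,\bt)_K+(w_h,\divs\bt)_K\\
 &=(a^{-1}\bs_h,\bt)_K+(u_h,\divs\bt)_K=\ip{\hu}{\bt\cdot\bn}_{\dK}.
\end{align*}
Hence $P_0(w_h-\hu)=0$. If $k=0$, the same computation applies to the constant
fields $\bt=\bt_F-\bt_{F'}$ and does not use \eqref{w2}. It shows that
$w_h-\hu$ has the same mean on all facets of $K$, and \eqref{w0} makes this
mean zero. In either case \eqref{NC} gives $\eta_{NC}\lesssim E$.

\smallskip\noindent\emph{Step 3: The stabilization.}
Since $\alpha_h^2=a\alpha_h$, the sum in \eqref{CF} equals $s_{mx}$. Hence
$\eta^2\lesssim E^2+s_{mx}$. Let $v\in\pol_k(K)$ equal $\alpha_hj_h$ on
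$F=F_K^*$ and be constant in the direction of one edge through $\bx_F$. By
scaling, $h_K^{-1/2}\|v\|_K+\|v\|_{\dK}\lesssim\|\alpha_hj_h\|_F$. Testing
\eqref{mixed2} with $(v,0)$ gives $\ip{\alpha_hj_h}{v}_{\dK}=(R,v)_K$, whence
\[
 \|\alpha_hj_h\|_F\lesssim h_K^{1/2}\|R\|_K+\|\alpha_hj_h\|_{\dK\setminus F}.
\]
Square this, multiply by $a^{-1}h_K$, and sum over $K$. By \eqref{B},
$s_{mx}\lesssim E^2+s_{mx}'$, and \eqref{mixedlower} follows. \qed

\end{document}
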